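\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}

\title{On Collision-Avoidance in the Stochastic Singular\\ Cucker--Smale Model: A Short Pathwise Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Zhang that the Cucker--Smale (C-S) system with a strongly singular weight and a common multiplicative noise is globally well-posed and free of collisions. We first divide the velocities by the exponential martingale, which leaves an ordinary differential equation on each sample path. Then a single dissipation inequality, for the sum of the relative speeds, bounds all mutual distances from below. Neither colliding clusters nor estimates of stochastic integrals are needed. The proof works for every locally Lipschitz weight $\psi\ge0$ with $\int_0^1\psi=\infty$, without moment assumptions. Finally, the lower bound is explicit and uniform in time.
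\end{abstract}

\section{Introduction}\label{sec:1}

Birds in a flock and vehicles in a formation bring their velocities into agreement without running into each other. The Cucker--Smale (C-S) model \cite{CS07} accounts for the agreement, and it also accounts for the absence of collisions if the communication is singular enough at short range. This paper concerns the second effect in a noisy environment. On a filtered probability space $(\Omega,\F,\P,\{\F_t\}_{t\ge0})$ with the usual conditions, consider $N\ge2$ particles in $\R^d$, $d\ge1$, governed by
\begin{equation}\label{CS}
\left\{
\begin{aligned}
dx_i&=v_i\,dt,\\
dv_i&=\frac{\lambda}{N}\sum_{j\ne i}\psi(|x_i-x_j|)(v_j-v_i)\,dt+D(t)v_i\,dW,\\
(x_i&(0),v_i(0))=(x_i^0,v_i^0),\qquad i=1,\dots,N.
\end{aligned}
\right.
\end{equation}
Here $\lambda>0$ is the coupling strength, $\psi:(0,\infty)\to[0,\infty)$ is the communication weight, $D$ is a deterministic noise intensity, and $W$ is a scalar $\{\F_t\}$-Brownian motion shared by all particles. The initial data are $\F_0$-measurable.

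In the deterministic case with $\psi(r)=r^{-\alpha}$, particles may collide if $\alpha<1$ \cite{Pes14}. For $\alpha\ge1$, collisions were excluded for a class of initial data in \cite{ACHL12}, and for all collisionless data by Carrillo, Choi, Mucha and Peszek \cite{CCMP17}. Their proof selects a cluster of particles that meet at the first collision time. It separates the forces inside the cluster from those outside, and derives for the cluster the dissipative inequalities of Ha and Liu \cite{HL09}. Dietert and Shvydkoy \cite[Theorem 2.3]{DS21} gave a shorter version, stated under the condition $\int_0^1\psi=\infty$. Both proofs bound the weights inside the cluster from below by the value of $\psi$ at the size of the cluster, a step that uses monotonicity. Recently, Jung, Kang, Lim and Shin \cite{JKLS26} extended the result of \cite{CCMP17} to several classes of networks.

In the stochastic case, flocking for regular weights was studied in \cite{AH10,CDP18}, among others. Singular weights were treated by Huang and Zhang \cite{HZ20}. Their main theorem, ``Collision-avoidance and global existence'' in \cite[Section 4]{HZ20}, assumes that $\psi$ and $D$ are locally Lipschitz, that the initial data are centered and collisionless, and that
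\begin{itemize}
\item[(H1)] $v^0$ has a finite moment of some positive order;
\item[(H2)] $\psi$ is globally Lipschitz on $[r,\infty)$ for every $r>0$, and $\int_0^1\psi_*(r)\,dr=\infty$, where $\psi_*(r):=\inf_{0<s\le r}\psi(s)$.
\end{itemize}
It concludes that \eqref{CS} has a unique global strong solution, which almost surely has no collisions. Their proof, the only one we know of, carries the cluster argument over to the stochastic setting. It requires a local theory built by cutoffs, a lemma excluding oscillations before the collision time, It\^o calculus on a random cluster, and the Burkholder--Davis--Gundy inequality. This suggests two questions:
\begin{itemize}
\item Does the absence of collisions depend on any probabilistic estimate?
\item Is it necessary to identify the particles that might collide?
\end{itemize}

The answer to both is no, and the argument has two parts. First, dividing the velocities by the exponential martingale $\cE$ removes the stochastic integral (Lemma \ref{reduction}). Second, for the new velocities $u_i=v_i/\cE$, the dissipation of $\sum_{i<j}|u_i-u_j|$ bounds the time integral of $\psi(|x_i-x_j|)|u_i-u_j|$ (Lemma \ref{dissipation}). Up to the factor $\cE$, this integrand dominates the rate of change of $\Psi(|x_i-x_j|)$, where $\Psi'=\psi$. So no distance can reach zero if $\Psi(0+)=-\infty$. The resulting Theorem \ref{main} contains the theorem of Huang and Zhang, with (H1) and (H2) replaced by the single condition $\int_0^1\psi=\infty$.

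The ingredients are known. The change of variables is the classical integrating factor, the simplest case of the Doss--Sussmann transformation \cite{Dos77,Sus78}, and $\cE$ already appears in the velocity bounds of \cite{AH10,HZ20}. The use of $\Psi$ goes back to \cite{HL09,CCMP17}. Lemma \ref{dissipation} is the case $p=1$ of an inequality of Dietert and Shvydkoy \cite[Section 2]{DS21}, who apply it to alignment and treat collisions by clusters. The integrability it yields was proved earlier, for a larger class of consensus systems, by Hendrickx and Tsitsiklis \cite[Theorem 1(b)]{HT13}. For tree-like networks, \cite{JKLS26} also excludes collisions by bounding $\int\psi(|x_i-x_j|)|v_i-v_j|\,dt$, edge by edge within a colliding cluster. That paper covers undirected graphs as well. We have not compared that part of its proof with ours, and we claim no priority for the case $D=0$. Our contribution is to combine these ingredients into a direct proof of the stochastic theorem. Apart from It\^o's formula and textbook facts on ordinary differential equations, everything this proof uses is proved below.

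Section \ref{sec:2} fixes the notion of solution and proves the dissipation inequality. Section \ref{sec:3} removes the noise, and Section \ref{sec:4} proves the theorem. Section \ref{sec:5} deduces separation uniformly in time, and Section \ref{sec:6} is a brief discussion. Appendix \ref{app} shows that the condition on $\psi$ is sharp.

Throughout, $|\cdot|$ is the Euclidean norm, and
\[
\Psi(r):=\int_1^r\psi(s)\,ds,\qquad V(u):=\sum_{i<j}|u_i-u_j|\quad\text{for }u=(u_1,\dots,u_N)\in\R^{Nd}.
\]

\section{Preliminary}\label{sec:2}

In this section, we collect the definitions and classical facts we need, and then prove the one estimate on which the paper rests.

\subsection{Definition of solutions}

We assume from now on that $\psi:(0,\infty)\to[0,\infty)$ is locally Lipschitz and that $D\in L^2_{\rm loc}([0,\infty))$. The phase space is the open set
\[
U:=\{(x,v)\in\R^{2Nd}:\ x_i\ne x_j\text{ for all }i\ne j\}.
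\]
The drift
\[
b_i(x,v):=\frac{\lambda}{N}\sum_{j\ne i}\psi(|x_i-x_j|)(v_j-v_i)
\]
is locally Lipschitz on $U$, is linear in $v$, and satisfies $\sum_i b_i=0$. We use the notion of solution from \cite{HZ20}.

\begin{definition}[Strong solution]\label{def-sol}
Let $\tau$ be a stopping time. A \emph{strong solution up to $\tau$} is a continuous adapted $U$-valued process $(x,v)$ on $[0,\tau)$ with the following property. There are stopping times $\tau_n\uparrow\tau$, with $\tau_n<\tau$ on $\{0<\tau<\infty\}$, such that a.s.\ the integral form of \eqref{CS} holds at time $t\wedge\tau_n$ for all $t\ge0$ and all $n$. The solution is \emph{global} if $\tau=\infty$ a.s.
\end{definition}

\subsection{Classical facts on ordinary differential equations}

Let $F:[0,\infty)\times U\to\R^{2Nd}$ be continuous, and Lipschitz in its second variable on each compact set. For the problem $\dot z=F(t,z)$, $z(0)=z^0\in U$, we use two facts \cite[Chapter II]{Har02}.
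\begin{itemize}
\item[(O1)] There is a unique maximal solution $z:[0,T)\to U$, and every solution is a restriction of it. If $T<\infty$, then $z([0,T))$ lies in no compact subset of $U$.
\item[(O2)] If fields $F_n$ of the same kind converge to $F$ uniformly on compact sets and $z_n^0\to z^0$, then the corresponding solutions satisfy $z_n(t)\to z(t)$ for every $t<T$.
\end{itemize}

\subsection{An a priori estimate}

\begin{lemma}[Dissipation of relative speeds; cf.\ \cite{DS21,HT13}]\label{dissipation}
Let $a_{ij}=a_{ji}\ge0$ be continuous functions on $[0,T)$, and let $u_1,\dots,u_N:[0,T)\to\R^d$ solve $\dot u_i=\sum_j a_{ij}(u_j-u_i)$. Then
\begin{equation}\label{diss}
V(u(t))+2\sum_{i<j}\int_0^t a_{ij}|u_i-u_j|\,ds\le V(u(0)),\qquad 0\le t<T.
\end{equation}
\end{lemma}

\begin{proof}
The functions $w_{ik}:=|u_i-u_k|$ are locally Lipschitz, so at almost every time they are all differentiable. Fix such a time and a pair $i\ne k$. Put $e=(u_i-u_k)/w_{ik}$ if $w_{ik}>0$, and $e=0$ otherwise. Then $\dot w_{ik}=\langle e,\dot u_i-\dot u_k\rangle$; in the second case this holds because $w_{ik}$ is at a minimum. Since $|e|\le1$ and $\langle e,u_i-u_k\rangle=w_{ik}$, we have
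\[
\langle e,u_j-u_i\rangle\le w_{jk}-w_{ik},\qquad \langle e,u_k-u_j\rangle\le w_{ij}-w_{ik}.
\]
Therefore
\[
\dot w_{ik}\le R_{ik}:=\sum_j a_{ij}(w_{jk}-w_{ik})+\sum_j a_{kj}(w_{ij}-w_{ik}).
\]
Define $R_{ii}$ by the same formula, so that $R_{ii}=2\sum_j a_{ij}w_{ij}$. The first summand in $R_{ik}$ is antisymmetric in $(i,j)$ and the second in $(k,j)$. Hence $\sum_{i,k}R_{ik}=0$, and
\[
2\frac{d}{dt}V(u)=\sum_{i\ne k}\dot w_{ik}\le\sum_{i\ne k}R_{ik}=-\sum_iR_{ii}=-4\sum_{i<j}a_{ij}w_{ij}.
\]
Integration in time gives \eqref{diss}.
\end{proof}

\section{Pathwise reduction for singular systems}\label{sec:3}

In this section, we remove the stochastic integral from \eqref{CS} by means of the exponential martingale
\[
\cE(t):=\exp\left(\int_0^tD(s)\,dW(s)-\frac12\int_0^tD^2(s)\,ds\right).
\]
It is adapted, and we take a version whose paths are all positive and continuous. For a continuous function $g:[0,\infty)\to\R$, consider the ordinary differential system in $U$
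\begin{equation}\label{ODE}
\dot x_i=g(t)u_i,\qquad \dot u_i=b_i(x,u),\qquad (x,u)(0)=(x^0,v^0).
\end{equation}
Both (O1) and (O2) apply to it.

\begin{lemma}[Removal of the noise]\label{reduction}
If $(x,v)$ is a strong solution of \eqref{CS} up to $\tau$, then a.s.\ $(x,v/\cE)$ solves \eqref{ODE} with $g=\cE$ on $[0,\tau)$. Conversely, if an adapted process $(x,u)$ a.s.\ solves \eqref{ODE} with $g=\cE$ on $[0,\infty)$, then $(x,\cE u)$ is a global strong solution of \eqref{CS}.
\end{lemma}

\begin{proof}
By It\^o's formula, $d\cE=D\cE\,dW$ and $d\cE^{-1}=\cE^{-1}(D^2dt-D\,dW)$. Given a solution $(x,v)$, put $u=v/\cE$, so that $\dot x_i=\cE u_i$. Up to each $\tau_n$, the product rule and the linearity of $b_i(x,\cdot)$ give
\[
du_i=\cE^{-1}\big[b_i(x,v)\,dt+Dv_i\,dW+v_i(D^2dt-D\,dW)-D^2v_i\,dt\big]=b_i(x,u)\,dt.
\]
Let $n\to\infty$ to get the first assertion. Conversely, $v=\cE u$ satisfies $dx_i=v_i\,dt$ and
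\[
dv_i=\cE\,b_i(x,u)\,dt+u_i\,d\cE=b_i(x,v)\,dt+Dv_i\,dW.\qedhere
\]
\end{proof}

\section{Collision-avoidance for non-integrable communications}\label{sec:4}

In this section, we assume that
\begin{equation}\label{sing}
\int_0^1\psi(r)\,dr=\infty,\qquad\text{that is,}\qquad \lim_{r\downarrow0}\Psi(r)=-\infty.
\end{equation}
We first treat a single path.

\begin{proposition}\label{path}
Assume \eqref{sing}. For every continuous $g$ and every $(x^0,v^0)\in U$, the maximal solution of \eqref{ODE} is defined on $[0,\infty)$, and for all $t\ge0$,
\begin{equation}\label{bound-g}
\sum_{i<j}\Big|\Psi(|x_i(t)-x_j(t)|)-\Psi(|x_i^0-x_j^0|)\Big|\le\frac{N}{2\lambda}V(v^0)\max_{[0,t]}|g|.
\end{equation}
\end{proposition}

\begin{proof}
Let $[0,T)$ be the maximal interval. There $r_{ij}:=|x_i-x_j|$ is positive and $C^1$ for $i\ne j$, and
\[
\Big|\frac{d}{dt}\Psi(r_{ij})\Big|\le|g|\,\psi(r_{ij})\,|u_i-u_j|.
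\]
Integrate, sum over $i<j$, and apply Lemma \ref{dissipation} with $a_{ij}=\frac\lambda N\psi(r_{ij})$ and $a_{ii}=0$. This proves \eqref{bound-g} for $t<T$.

Suppose $T<\infty$. By \eqref{bound-g} and \eqref{sing}, every $r_{ij}$ is bounded away from zero on $[0,T)$. Moreover, $u$ is bounded, because $\sum_iu_i$ is constant and $V(u)\le V(v^0)$ by \eqref{diss}. Since $\dot x=gu$, the positions are bounded on $[0,T)$ too. Thus the trajectory lies in a compact subset of $U$, contradicting (O1).
\end{proof}

The main theorem follows by taking $g=\cE$.

\begin{theorem}[Collision-avoidance and global well-posedness]\label{main}
Let $d\ge1$ and $D\in L^2_{\rm loc}([0,\infty))$, and let $\psi:(0,\infty)\to[0,\infty)$ be locally Lipschitz with $\int_0^1\psi=\infty$. Let $(x^0,v^0)$ be $\F_0$-measurable, with $x_i^0\ne x_j^0$ a.s.\ for all $i\ne j$. Then \eqref{CS} has a global strong solution $(x,v)$, and
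\begin{equation}\label{no-coll}
\P\big(x_i(t)\ne x_j(t)\text{ for all }i\ne j\text{ and all }t\ge0\big)=1.
\end{equation}
Every strong solution up to a stopping time $\tau$ with the same initial data coincides a.s.\ with $(x,v)$ on $[0,\tau)$. Moreover, a.s.\ for all $t\ge0$,
\begin{equation}\label{bound}
\sum_{i<j}\Big|\Psi(|x_i(t)-x_j(t)|)-\Psi(|x_i^0-x_j^0|)\Big|\le\frac{N}{2\lambda}V(v^0)\max_{[0,t]}\cE.
\end{equation}
\end{theorem}

\begin{proof}
$\bullet$ (Existence). After a change on a null set, $(x^0,v^0)\in U$ for every $\omega$. For each $\omega$, let $(x,u):[0,\infty)\to U$ be the solution of \eqref{ODE} with $g=\cE(\cdot,\omega)$ given by Proposition \ref{path}. By (O1) and (O2), $(x(t),u(t))$ is a continuous function of
\[
\big((x^0,v^0),\,\cE|_{[0,t]}\big)\in U\times C([0,t]),
\]
and so it is $\F_t$-measurable. By Lemma \ref{reduction}, $(x,v):=(x,\cE u)$ is a global strong solution. It takes values in $U$, which is \eqref{no-coll}, and \eqref{bound} is \eqref{bound-g}.

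\smallskip
\noindent$\bullet$ (Uniqueness). Let $(\tilde x,\tilde v)$ be a strong solution up to $\tau$. By Lemma \ref{reduction}, $(\tilde x,\tilde v/\cE)$ a.s.\ solves on $[0,\tau)$ the same problem \eqref{ODE} as $(x,u)$. By (O1), the two agree there.
\end{proof}

\begin{remark}
(i). Theorem \ref{main} contains the theorem of Huang and Zhang recalled in Section \ref{sec:1}. Indeed, a locally Lipschitz $D$ is locally square integrable, and (H2) implies \eqref{sing} because $\psi\ge\psi_*$. The moment condition, the global Lipschitz condition and the centering are not used. The weight may even vanish arbitrarily close to the origin: $\psi(r)=r^{-1}\sin^2(1/r)$ satisfies \eqref{sing}, although $\psi_*\equiv0$.

(ii). It is remarked in \cite{HZ20} that their theorem extends to weights that are only bounded below. This case is covered as well. Suppose that $\psi+m$ is nonnegative and satisfies \eqref{sing} for some constant $m$, and that $\sum_iv_i^0=0$ as in \cite{HZ20}. Then $\sum_iu_i\equiv0$. Hence $(x,u)$ solves \eqref{ODE} if and only if $(x,e^{-\lambda mt}u)$ solves it with $\psi+m$ and $e^{\lambda mt}g$ in place of $\psi$ and $g$. So the solutions of \eqref{ODE} are again global. The proofs of existence, uniqueness and \eqref{no-coll} make no other use of the sign of $\psi$.
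\end{remark}

\section{Large time behavior of the distances}\label{sec:5}

Time enters the right-hand side of \eqref{bound} only through the running maximum of $\cE$. Consequently, the particles cannot collide asymptotically either.

\begin{corollary}[Uniform-in-time separation]\label{uniform}
Under the assumptions of Theorem \ref{main},
\[
\inf_{t\ge0}\,\min_{i\ne j}|x_i(t)-x_j(t)|>0\quad\text{a.s.}
\]
If also $\int_1^\infty\psi=\infty$, then $\sup_{t\ge0}\max_{i,j}|x_i(t)-x_j(t)|<\infty$ a.s.
\end{corollary}

\begin{proof}
The process $\cE$ is a nonnegative martingale of mean one. Doob's maximal inequality \cite[Section 1.3]{KS91} gives $\P(\sup_{t\ge0}\cE(t)>K)\le1/K$ for every $K>0$. Hence
\[
M:=\frac{N}{2\lambda}V(v^0)\sup_{t\ge0}\cE(t)<\infty\quad\text{a.s.}
\]
By \eqref{bound}, each $\Psi(|x_i-x_j|)$ stays within $M$ of its initial value. Both assertions follow.
\end{proof}

\begin{remark}
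For $\psi(r)=r^{-\alpha}$ and $r_{ij}=|x_i-x_j|$, we obtain for all $t\ge0$
\[
e^{-M}\le\frac{r_{ij}(t)}{r_{ij}(0)}\le e^{M}\quad(\alpha=1),\qquad
r_{ij}(t)\ge\big(r_{ij}(0)^{1-\alpha}+(\alpha-1)M\big)^{-\frac1{\alpha-1}}\quad(\alpha>1).
\]
In the deterministic case, lower bounds that decay in time are given for $\alpha\ge2$ in \cite{CCMP17,DS21}. A uniform one is given in \cite{Bye23} for $\alpha>1$ when flocking occurs.
\end{remark}

\section{Conclusions and discussion}\label{sec:6}

We have derived global well-posedness and collision-avoidance for \eqref{CS} from one change of variables and one inequality. Lemma \ref{dissipation} uses only the sign and the symmetry of the weights, so it does not matter how the noise moves the positions. It also controls each pair through that pair's own weight. This is why neither clusters nor a monotone minorant of $\psi$ appear.

The method has limits. The reduction needs a noise that is linear in the velocities and common to all particles, and the bound \eqref{bound} deteriorates as $N$ grows. The separate results of \cite{HZ20} on flocking in mean depend on the far field of $\psi$ and are not addressed here.

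\appendix
\section{Collisions in a two particle system}\label{app}

We adapt the usual head-on example (see, e.g., \cite[Section 2]{DS21}) to show that \eqref{sing} cannot be weakened, whatever the noise intensity.

\begin{proposition}
Let $N=2$ and $I:=\int_0^1\psi<\infty$. For a unit vector $e$ and $K>0$, take $x_1^0=-x_2^0=e/2$ and $v_1^0=-v_2^0=-Ke/2$. Then the probability that the particles collide before time $1$ tends to one as $K\to\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{reduction}, the positions are given by the maximal solution of \eqref{ODE} with $g=\cE$, defined on some interval $[0,T)$. By uniqueness it has the form $x_1=-x_2=re/2$, $u_1=-u_2=-we/2$, where $r>0$ and
\[
\dot r=-\cE w,\qquad \dot w=-\lambda\psi(r)w,\qquad r(0)=1,\quad w(0)=K.
\]
Thus $0<w\le K$ and $r$ decreases. Put $\mu:=\min_{[0,1]}\cE>0$. For $t<T\wedge1$,
\[
K-w(t)=\lambda\int_0^t\psi(r)w\,ds\le\frac\lambda\mu\int_0^t\psi(r)|\dot r|\,ds\le\frac{\lambda I}{\mu},
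\]
and so $\dot r\le-\mu w\le-(\mu K-\lambda I)$. On the event $\{\mu K>1+\lambda I\}$, the positivity of $r$ forces $T<1$, and then $r(t)\downarrow0$ as $t\uparrow T$ by (O1). The probability of this event tends to one as $K\to\infty$.
\end{proof}

\end{document}
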